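\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\pr}{pr}
\newcommand{\A}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\red}{\mathrm{red}}

\title{Where Quotients by Solvable Groups Are Excellent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kemper, an action of a split connected solvable group
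on an affine scheme has an excellent quotient on some open subset. That
subset is not specified, and for a nonreduced scheme it may be empty.
We give a necessary and sufficient condition for a prescribed point to
have a neighborhood whose quotient becomes excellent after
multiplication by an affine space. It applies to every point of a
separated scheme of finite type over a Noetherian ring. At generic
points, reduced or not, and at normal points of codimension one, the
condition simplifies and no affine space is needed. For a polynomial
ring this determines the greatest common divisor of all possible
denominators in Kemper's theorem. In general the affine space cannot be
omitted.
\end{abstract}

\maketitle

\section*{Introduction}

Outside a closed subset, an action of a split connected solvable group
$G$ has a very simple form. Rosenlicht~\cite{Ros} proved that every
homogeneous variety under $G$ is isomorphic to some
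$F_{k,r}:=\A^k\times\Gm^r$. Popov~\cite{Pop}, over algebraically closed
fields, and Brion~\cite{Bri}, over all fields, showed that a
$G$-variety has a dense stable open subset $F_{k,r}\times Y$ in which
the orbits are the fibers over $Y$. Kemper~\cite{Kem} calls the
projection to $Y$ an \emph{excellent quotient}. His main theorem
provides, for an action on any nonempty affine scheme $\Spec(R)$ over a
ring, a nonzero semi-invariant $c$ such that
$\Spec(R_c)\to\Spec((R_c)^G)$ is excellent. It comes with an algorithm,
and it shows that $(R_c)^G$ is a complete intersection if $R$ is a
polynomial ring over a field.

These theorems do not tell us which points have to be removed. If $R$
is not reduced, $c$ may be nilpotent, and then all points are removed.
Sufficient conditions for a given open set to have a geometric quotient
go back to Greuel and Pfister~\cite{GP} for unipotent groups in
characteristic~$0$. The recent ones of Hamilton, Hoskins and
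Jackson~\cite{HHJ} and of Cooper and Modin~\cite{CM} use a grading of
the unipotent group.

Here we replace the generic statement by a criterion that is necessary
and sufficient at each point. Call a quotient $V\to Y$ \emph{stably
excellent} if $V\times\A^N\cong F_{k+N,r}\times Y$ over $Y$ for some
$N$. This still yields a cross section and the statement on complete
intersections. Our main result, Theorem~\ref{tMain}, says that a point
has a neighborhood with such a quotient if and only if the four
conditions of Definition~\ref{dCond} hold. Three of them concern
(semi-)invariants in a single local ring. The fourth asks for small
affine neighborhoods whose orbits are separated by invariants. No
quotient is assumed to exist, and there is no hypothesis on
stabilizers. If the local ring is Artinian or a discrete valuation
ring, the fourth condition can be dropped and one can take $N=0$. If it
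is a field, the remaining conditions are empty, and we get back the
existence statements quoted above for schemes of finite type over
Noetherian rings.

One would like to have $N=0$ at all points. This is false, already in
codimension one (Example~\ref{exCusp}). We do not know whether it is
true for smooth varieties, or in characteristic~$0$. We also do not
extend the algorithmic part of Kemper's theorem, or treat schemes that
are not of finite type.

Section~\ref{sStable} states the four conditions.
Section~\ref{sTri} contains a Euclidean algorithm for sequences of
functions on which $G$ acts triangularly. Its division step is the one
used by Tanimoto~\cite{Tan} and Kemper. In Section~\ref{sSmooth} we
construct a smooth geometric quotient from the conditions.
Section~\ref{sStably} shows that it is stably excellent, by combining
a structure theorem of Asanuma~\cite{Asa} with a result on equivariant
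modules.

Section~\ref{sCodim} removes the factor $\A^N$ in low codimension and
concludes with the main theorem. For this step it is not enough to know
the fibers, since a fibration by affine spaces over a regular curve
need not be locally trivial (see~\cite{Asa} for positive characteristic
and~\cite{OAI} for characteristic~$0$). We blow up coordinate
hyperplanes in the special fiber. This idea is taken from
Waterhouse~\cite{Wat1,Wat2}, who answered a question of Weisfeiler and
Dolgachev~\cite{WD} on group schemes over discrete valuation rings. The
last section consists of examples that mark the limits of the theorem.

\section{Stable points}\label{sStable}

Throughout, $K$ is a Noetherian ring, and a $G$-scheme is a separated
$K$-scheme of finite type with an action of $G$. The group scheme $G$
is in \emph{standard solvable form}~\cite[Section~4]{Kem}. So
\[
G=\Spec\bigl(K[z_1,\dots,z_l,t_1^{\pm1},\dots,t_m^{\pm1}]\bigr),
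\]
the $t_j$ are homomorphisms to $\Gm$, the equations
$z_{i+1}=\dots=z_l=0$, $t_1=\dots=t_m=1$ define a normal subgroup $G_i$,
and $z_i\colon G_i\to\Ga$ is a homomorphism. Every connected solvable
linear algebraic group over an algebraically closed field has such a
form. Put $U:=G_l$. A \emph{character} is a Laurent monomial in the
$t_j$. We write $D[G]:=D\otimes_K K[G]$ and denote all coactions
by~$\phi$. An element $a$ with $\phi(a)=\chi a$ for a character $\chi$
is a \emph{semi-invariant} of \emph{weight} $\chi$. Two standard facts
will be used often.
\begin{itemize}
\item[(F1)] A nonzero $G$-module contains a nonzero semi-invariant.
(Take highest coefficients for $z_1,\dots,z_l$ in turn, and then a
weight component.)
\item[(F2)] If $D$ is reduced with connected spectrum, a unit of $D[G]$
with value $1$ at the identity is a character.
\end{itemize}

Let $X$ be a $G$-scheme. Since $G$ is smooth with connected fibers, it
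acts on $X_\red$ and stabilizes the closure of every associated point.
A point $x\in X$ is called \emph{stable} if
$\act\colon G\times X\to X$ sends the generic point $x'$ of
$G\times\Spec\kappa(x)$ to $x$, that is, if the closure of $x$ is
$G$-stable. For any $x$, the point $\act(x')$ is stable and has the same
stable open neighborhoods as $x$. So nothing is lost by considering
stable points only.

Let $x$ be stable, with local ring $(A,\m)$. The action gives a local
homomorphism
\[
\phi\colon A\to A(G):=A[G]_{\m A[G]}.
\]
So we can speak of invariants and semi-invariants in $A$, and likewise
in $A_\red$ and $\kappa(x)$. The weights of the nonzero semi-invariants
of $\kappa(x)$ form a free abelian group $\Lambda(x)$.

\begin{lemma}\label{lExtend}
Let $X'$ be a $G$-scheme and $f\colon\Spec(A)\to X'$ a morphism such
that $(g,p)\mapsto f(gp)$ and $(g,p)\mapsto gf(p)$ agree on
$\Spec(A(G))$. Then $f$ extends to an equivariant morphism on a stable
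neighborhood of $x$. In particular, semi-invariants of $A$ extend to
stable neighborhoods, and an equivariant isomorphism between the local
rings of two stable points extends to an isomorphism of stable
neighborhoods.
\end{lemma}

\begin{proof}
Remove the closures of the associated points that do not specialize to
$x$. Now all neighborhoods of $x$ in $X$, and of $x'$ in $G\times X$,
are schematically dense. So $f$ defines a pseudo-morphism, whose domain
we call $V$, and $f\circ\act=\act\circ(\mathrm{id}\times f)$ as
pseudo-morphisms. The right side is defined on $G\times V$. The left
side has domain $\act^{-1}(V)$, since domains commute with flat
pullback~\cite[20.3.11]{EGA}. Hence $V$ is stable. For the last claim,
extend the isomorphism and its inverse and use schematic density.
\end{proof}

\begin{defi}\label{dCond}
We consider the following conditions on a stable point $x$ with local
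ring $(A,\m)$.
\begin{itemize}
\item[(E1)] The ideal $\m$ is generated by invariants.
\item[(E2)] The map $A^G\to\kappa(x)^G$ is surjective.
\item[(E3)] Every $\chi\in\Lambda(x)$ is the weight of a semi-invariant
unit of $A_\red$.
\item[(E4)] Every stable neighborhood of $x$ contains an affine stable
neighborhood $V$ such that $\OO(V)^G$ separates the orbits of geometric
points of $V$.
\end{itemize}
\end{defi}

Condition (E3) is automatic if $G$ is unipotent or $A$ is Artinian.

\section{Triangular sequences}\label{sTri}

In this section $E$ is a field over $K$, and $D$ is a domain over $E$
with an action of $G_E$. Let $s_1,\dots,s_r\in D$ be semi-invariant
units with independent weights. They generate a Laurent polynomial ring
$C=E[s_1^{\pm1},\dots,s_r^{\pm1}]$, which we abbreviate as
$E[s^{\pm1}]$. Its nonzero semi-invariants are scalar multiples of
monomials, so they are units.

\begin{defi}
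A sequence $(a_1,\dots,a_n)$ in $D$ is \emph{triangular} if there are
characters $\chi_i$ with
\[
\phi(a_i)-\chi_ia_i\in C[a_1,\dots,a_{i-1}][G]\qquad(i=1,\dots,n).
\]
An \emph{elementary operation} exchanges two entries of a sequence, or
adds to one entry a polynomial over $C$ in the others.
\end{defi}

By (F1), a finite-dimensional submodule of $D$ has a triangular basis.

\begin{prop}\label{pEuclid}
Assume that all semi-invariants of $D$ lie in $C$. Then elementary
operations transform every triangular sequence into
$(b_1,\dots,b_k,0,\dots,0)$, where $(b_1,\dots,b_k)$ is triangular and
algebraically independent over $C$.
\end{prop}

\begin{proof}
We use induction on $l$. If $l=0$, then $D$ is spanned by
semi-invariants, so $D=C$ and all entries can be made zero. Otherwise
let $\phi_1\colon D\to D[z]$ be the coaction of $Z:=G_1$, and put
$\deg(a):=\deg_z\phi_1(a)$. Since $Z$ is normal, there is a character
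$\psi$ such that
\begin{equation}\label{eqNormal}
\phi_1(ga)(z)=g\bigl(\phi_1(a)(\psi(g)z)\bigr)
\end{equation}
for all geometric points $g$ of $G_E$. So for each $d$ the elements of
degree $<d$ form a $G$-submodule.

Suppose that $a_i$ is the first entry that is not $Z$-invariant. Put
\[
d:=\deg(a_i),\qquad D':=C[a_1,\dots,a_{i-1}]\subseteq D^Z,\qquad
f:=\phi_1(a_i)\in a_i+D'[z].
\]
As $a_i$ is semi-invariant modulo $D'$, formula~\eqref{eqNormal} shows
that the highest coefficient of $f$ is a semi-invariant, hence a unit
of $C$. A polynomial of degree $j$ in $a_i$ over $D^Z$ has degree $jd$.
So $a_i$ is transcendental over $D^Z$, and the elements of $D'[a_i]$ of
degree $<d$ lie in $D'$.

Assume $i<n$. Dividing $\phi_1(a_{i+1})-a_{i+1}$ by $f$ in
$D'[a_i][z]$, we get
\[
\phi_1(a_{i+1})=qf+h,\qquad \deg_z(h)<d,\qquad h-a_{i+1}\in D'[a_i][z].
\]
Every polynomial $F$ in the image of $\phi_1$ satisfies
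$\phi_1(F(w))=F(w+z)$, with $w$ a new variable. Division by $f(w+z)$ in
$D[z][w]$ has a unique remainder, so $h$ satisfies this equation too.
Hence $b:=h(0)$ has $\phi_1(b)=h$ and $\deg(b)<d$. Since
$b-a_{i+1}\in D'[a_i]$, replacing $a_{i+1}$ by $b$ is an elementary
operation. The coefficients of $\phi(b)-\chi_{i+1}b$ lie in $D'[a_i]$
and have degree $<d$, so they lie in $D'$. Therefore the sequence
remains triangular if we now exchange $a_i$ and $b$.

If $b\in D^Z$, the first entry outside $D^Z$ has moved to the right and
kept its degree. If not, its degree has dropped. So after finitely many
repetitions, either all entries lie in $D^Z$, or all but the last one
do and the last one is transcendental over $D^Z$. Now apply the
induction hypothesis to $G/Z$, $D^Z$ and the entries in $D^Z$. This
does not change the $C$-algebra they generate, and the result follows.
\end{proof}

As a first application we obtain coordinates on the residue field of a
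stable point. The existence of such coordinates is essentially
contained in~\cite{Kem} and~\cite{Bri}.

\begin{cor}\label{cField}
Let $x$ be a stable point of a $G$-scheme and $E:=\kappa(x)^G$. Let
$s_1,\dots,s_r\in\kappa(x)^\times$ be semi-invariants whose weights form
a basis of $\Lambda(x)$. Then $\kappa(x)$ is the field of fractions of
a $G$-stable polynomial ring $E[s^{\pm1}][b_1,\dots,b_k]$ with
$(b_1,\dots,b_k)$ triangular.
\end{cor}

\begin{proof}
The closure of $x$ in its fiber over $\Spec(K)$ is a variety over a
field. By~\cite[Theorem~2]{Bri} it has a dense stable affine open
subset. Its coordinate ring is generated by a finite-dimensional
submodule $W$. Apply Proposition~\ref{pEuclid} to a triangular basis of
$W$ in $D:=E[s^{\pm1}][W]\subseteq\kappa(x)$.
\end{proof}

\section{Smooth quotients}\label{sSmooth}

\begin{defi}\label{dQuot}
An invariant morphism $q\colon X\to Y$ is a \emph{smooth quotient} if it
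is smooth and surjective and $G\times X\to X\times_YX$ is surjective. It
is \emph{stably excellent} if moreover
$X\times\A^N\cong F_{k+N,r}\times Y$ over $Y$ for some $k,r,N$. It is
\emph{excellent} if this holds with $N=0$.
\end{defi}

\begin{rem}\label{rQuot}
Let $q\colon X\to Y$ be a smooth quotient.
\begin{enumerate}
\item[(a)] By the fiberwise flatness criterion,
$G\times X\to X\times_YX$ is faithfully flat. So the stabilizer group
scheme over $X$ is flat. Also, invariant morphisms and stable open
subsets descend to $Y$, and this persists after any base change. Hence
$q$ is a universal geometric quotient, and our excellent quotients are
exactly the excellent quotients with fibers $F_{k,r}$ of~\cite{Kem}.
\item[(b)] The stable points of $X$ are the generic points of the
fibers. Let $x$ be one, with $y=q(x)$. The fiber $X_y$ has no proper
nonempty stable open subset. So by Lemma~\ref{lExtend}, the nonzero
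semi-invariants of $\kappa(x)$ are units on $X_y$, and
$\kappa(x)^G=\kappa(y)$. It follows that $x$ satisfies (E1) and (E2).
\end{enumerate}
\end{rem}

\begin{lemma}\label{lNec}
A stable point $x$ that has a stable neighborhood with a stably
excellent quotient $X\to Y$ satisfies {\rm(E1)--(E4)}.
\end{lemma}

\begin{proof}
We have just seen (E1) and (E2). The morphism $X\to Y$ is affine, since
$X$ is closed in $X\times\A^N$. This gives (E4). For (E3), pass to the
reduced schemes and localize $Y$ at the image $y$ of $x$. The $r$
coordinates of $\Gm^r$ are units on $X\times\A^N$, so they are units on
$X$. By (F2) they are semi-invariants. A nonzero semi-invariant of
$\kappa(x)$ is a unit on $X_y\times\A^N$, hence a scalar multiple of a
monomial in these coordinates.
\end{proof}

\begin{prop}\label{pSmooth}
A stable point $x$ satisfying {\rm(E1)}, {\rm(E2)} and {\rm(E4)} has an
affine stable neighborhood with a smooth quotient onto an affine
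scheme.
\end{prop}

\begin{proof}
Write $(A,\m)$ for the local ring, $\kappa:=\kappa(x)$ and
$E:=\kappa^G$. Take $V$ as in (E4). Since $V\times V$ is Noetherian,
finitely many invariants separate the orbits. Add finitely many
invariants of $A$ that generate $\m$, and lifts of finitely many
generators of the field $E$ over $K$. By Lemma~\ref{lExtend} we may
shrink $V$ so that all of these are invariants on $V$. They define a
morphism $V\to\A^n$. Put $\mathcal R:=V\times_{\A^n}V$. Then
$G\times V\to\mathcal R$ is surjective.

We claim that $\pr_1\colon\mathcal R\to V$ is smooth at the diagonal
point $(x,x)$. Let $(B,\n)$ be the image in $A$ of the local ring of
$\A^n$ below $x$. It consists of invariants, $B/\n=E$, and $\n A=\m$.
With $\n_j:=B\cap\m^j$, the map
\begin{equation}\label{eqGr}
(\n_j/\n_{j+1})\otimes_E\kappa\to\m^j/\m^{j+1}
\end{equation}
is surjective. It is also injective. Otherwise, take a shortest
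relation $\sum\lambda_\nu v_\nu=0$ in $\m^j/\m^{j+1}$, with
$\lambda_\nu\in\kappa$, $\lambda_1=1$, and with the
$v_\nu\in\n_j/\n_{j+1}$ independent over $E$. Applying $\phi$ and
subtracting gives $\sum_{\nu>1}(\phi(\lambda_\nu)-\lambda_\nu)v_\nu=0$
over $\kappa(G)$. By minimality all $\lambda_\nu$ lie in $E$, a
contradiction.

By~\eqref{eqGr}, the Artinian rings $B_i:=B/\n_i$ and $A_i:=A/\m^i$ have
the same length. So the surjection
$\operatorname{gr}_\n(B_i)\otimes_E\kappa\to\operatorname{gr}_\m(A_i)$
is bijective, and $A_i$ is flat over $B_i$ by the local flatness
criterion~\cite[Theorem~22.3]{Mat}. Since $\n_iA=\m^i$, it follows that
$A_i\otimes_BA=A_i\otimes_{B_i}A_i$ is flat over $A_i$ for all $i$. By
the same criterion, $\pr_1$ is flat at $(x,x)$. The local ring of its
fiber is a localization of $\kappa\otimes_E\kappa$, and $\kappa/E$ is
purely transcendental by Corollary~\ref{cField}. This proves the claim.

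The smooth locus of $\pr_1$ is stable under $G\times G$, and every
geometric point of $\mathcal R$ has the form $(v,gv)$. So after passing
to a smaller stable neighborhood $V$, the equivalence relation
$\mathcal R$ is smooth. Then $Y:=V/\mathcal R$ is an algebraic space of
finite type~\cite[Tag~04S6]{St}. The map $Y\to\A^n$ is a monomorphism,
so it is separated and quasi-finite, and $Y$ is a separated
scheme~\cite[Tag~03XX]{St}. Thus $V\to Y$ is a smooth quotient. Use (E4)
again to make $V$ affine. Then $V\to Y$ is an affine morphism, and we
restrict it to an affine open subset of $Y$.
\end{proof}

\section{Stably excellent quotients}\label{sStably}

We now determine the local structure of a smooth quotient of affine
schemes. This requires three lemmas.

\begin{lemma}\label{lNil}
Let $X\to Y$ be a smooth morphism of affine schemes. Every
$Y_\red$-isomorphism $X_\red\times\A^N\cong F_{k+N,r}\times Y_\red$ lifts
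to a $Y$-isomorphism $X\times\A^N\cong F_{k+N,r}\times Y$.
\end{lemma}

\begin{proof}
We have $X_\red=X\times_YY_\red$. Lift the coordinates, noting that
lifts of units are units. The resulting ring homomorphism is a map of
flat $\OO(Y)$-modules that is bijective modulo a nilpotent ideal. So it
is bijective.
\end{proof}

\begin{lemma}\label{lWeights}
Let $X\to Y$ be a smooth quotient, $x$ the generic point of a fiber
$X_y$, and $v\in X_y$. A character lies in $\Lambda(x)$ if and only if
it is trivial on the scheme-theoretic stabilizer $H_v$. If a stable
point $\eta$ specializes to $x$, then $\Lambda(\eta)\subseteq\Lambda(x)$.
\end{lemma}

\begin{proof}
The first statement follows from Remark~\ref{rQuot}(b) and
$X_y\otimes\kappa(v)\cong G_{\kappa(v)}/H_v$, since spaces of
semi-invariants commute with field extension. The stabilizer group
scheme is flat over the integral scheme $\overline{\{\eta\}}$. So if
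$\chi-1$ vanishes on $H_\eta$, it vanishes on $H_x$.
\end{proof}

\begin{lemma}\label{lModule}
Let $K=B$ be local, and let $\Spec(D)\to\Spec(B)$ be a smooth quotient
with a section $\sigma\colon D\to B$. Let $x$ be the generic point of
the closed fiber, and assume that every $\chi\in\Lambda(x)$ is the
weight of a semi-invariant unit of $D$. Then every finitely generated
equivariant $D$-module $M$ is isomorphic, as a $D$-module, to
$\overline M\otimes_BD$, where $\overline M:=M\otimes_{D,\sigma}B$. In
particular, $M$ is free if it is projective.
\end{lemma}

\begin{proof}
The orbit map of the section makes $B':=B[G]$ into a faithfully flat
$D$-algebra. The coaction gives an isomorphism
\[
\theta\colon M\otimes_DB'\to\overline M\otimes_BB',
\]
functorial in $M$. Hence $M\mapsto\overline M$ is exact on equivariant
modules. Moreover, a stable ideal $I\subseteq D$ satisfies
$IB'=\sigma(I)B'$ and therefore $I=\sigma(I)D$.

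By (F1) there is a strictly increasing filtration
$0=M_0\subset\dots\subset M_n=M$ by stable submodules
$M_i=M_{i-1}+Dv_i$, with $v_i$ semi-invariant of some weight $\chi_i$
modulo $M_{i-1}$. Multiplying the $v_i$ by semi-invariant units, we
arrange that
\begin{equation}\label{eqChi}
\chi_i\chi_j^{-1}\in\Lambda(x)\quad\Longrightarrow\quad\chi_i=\chi_j.
\end{equation}
The generators $v_i$ identify $M_i/M_{i-1}$ with $D/J_iD$ and
$\overline M_i/\overline M_{i-1}$ with $B/J_i$, for proper ideals
$J_i\subset B$.

A homomorphism that respects these filtrations acts on each subquotient
by a scalar. We call the tuple of these scalars its \emph{diagonal}.
The diagonals of filtered endomorphisms of $\overline M$ form a
$B$-subalgebra $S\subseteq\prod B/J_i$. Those of filtered maps
$M\to\overline M\otimes_BD$ form a $D$-submodule
$Q\subseteq\prod D/J_iD$. Both constructions commute with flat base
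change. It suffices to show that $(1,\dots,1)\in Q$, and this may be
checked over $B'$. Now $\theta$ is a filtered isomorphism with diagonal
$(\chi_i)_i$, so
\[
Q\otimes_DB'=(\chi_i)_i\cdot(S\otimes_BB').
\]
We are left with proving $(\chi_i^{-1})_i\in S\otimes_BB'$.

The stabilizer $H$ of the section has the flat coordinate ring
$B[H]=B'\otimes_{D,\sigma}B$. Over $B[H]$, the map $\theta$ is a
filtered automorphism of $\overline M\otimes_BB[H]$. Hence
$(\chi_i|_H)_i\in S\otimes_BB[H]$. Let $\varepsilon_i$ be the projection
$S\to B/J_i$ followed by the map to the residue field of $B$. If
$\varepsilon_i=\varepsilon_j$, then $\chi_i$ and $\chi_j$ agree on the
closed fiber of $H$, so $\chi_i=\chi_j$ by Lemma~\ref{lWeights}
and~\eqref{eqChi}. The projections $S\to B/J_i$ are surjections onto
local rings. So for $\chi_i\ne\chi_j$, the kernels of the $i$th and
$j$th projections are comaximal. By the Chinese remainder theorem, for
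each character $\chi$ the algebra $S$ contains the tuple $e_\chi$ with
entries $1$ where $\chi_i=\chi$ and $0$ elsewhere. Thus
$(\chi_i^{-1})_i=\sum_\chi e_\chi\otimes\chi^{-1}$ lies in
$S\otimes_BB'$.
\end{proof}

Write $C^{[N]}$ for a polynomial ring in $N$ variables over $C$. We use
the following theorem of Asanuma~\cite[Theorem~3.4]{Asa}. \emph{Let $C$
be Noetherian, and let $D$ be a finitely generated flat $C$-algebra
whose fibers over all primes of $C$ are polynomial rings in $k$
variables. Then $\Omega_{D/C}$ is projective of rank $k$, and for some
$N$ there is an embedding $D\subseteq C^{[N]}$ of $C$-algebras with}
\begin{equation}\label{eqAsa}
D^{[N]}\cong
\operatorname{Sym}_{C^{[N]}}\bigl(C^{[N]}\otimes_D\Omega_{D/C}\bigr)
\quad\text{\emph{over} }C.
\end{equation}

\begin{theorem}\label{tStably}
Let $X\to Y$ be a smooth quotient of affine schemes, and let $x$ be a
stable point satisfying {\rm(E3)}, with image $y$. Then the quotient is
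stably excellent over a neighborhood of $y$. If $\kappa(x)$ has
characteristic~$0$, one can take for $N$ the dimension of the
stabilizer of $x$ in $U$, and one can take $N=0$ if moreover $U$ is
commutative.
\end{theorem}

\begin{proof}
By Lemma~\ref{lNil} we may assume that $X$ and $Y$ are reduced. An
isomorphism over $B:=\OO_{Y,y}$ spreads to a neighborhood of $y$. So we
may assume $K=B$, $Y=\Spec(B)$ and $X=\Spec(D)$. By (E3) and
Lemma~\ref{lExtend}, $D$ contains semi-invariant units $s_1,\dots,s_r$
whose weights form a basis of $\Lambda(x)$. They make $D$ into an
algebra over the Laurent polynomial ring $C:=B[s^{\pm1}]$.

Let $y'\in Y$. The generic point $\eta$ of $X_{y'}$ specializes to $x$.
So Lemma~\ref{lWeights} and the existence of the $s_j$ give
$\Lambda(\eta)=\Lambda(x)$. Hence all semi-invariants of
$D\otimes_B\kappa(y')$ lie in $C\otimes_B\kappa(y')$. By
Proposition~\ref{pEuclid}, applied to a triangular sequence of
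generators, the first ring is a polynomial ring over the second. The
number $k$ of variables does not depend on $y'$, since $k+r$ is the
relative dimension at $x$. By the fiberwise criterion, $D$ is flat over
$C$.

So Asanuma's theorem applies. It provides a $C$-algebra map $D\to C$,
and setting $s_j=1$ gives a section $D\to B$. The module $\Omega_{D/C}$
is equivariant, because the $ds_j$ span a stable submodule of
$\Omega_{D/B}$. It is free by Lemma~\ref{lModule}. Now~\eqref{eqAsa}
reads $D^{[N]}\cong C^{[k+N]}$, which is the first assertion.

Assume that $\kappa(x)$ has characteristic~$0$, so
$\mathbb Q\subseteq B$. Put $T:=\Spec(C)$, and let $\tau\colon T\to X$ be
the section found above. On a geometric fiber $G/H$ of $X\to Y$, the
map $X\to T$ is $G/H\to G/UH$ by Lemma~\ref{lWeights}. So the fibers of
$X\to T$ are $U$-orbits, and the orbit map $U\times T\to X$ of $\tau$ is
a torsor under a smooth subgroup $H'\subseteq U\times T$ of relative
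dimension $l-k$. The exponential map identifies $H'$ with its Lie
algebra $\mathfrak h$, since it does so on fibers and both schemes are
reduced. The module $\mathfrak h$ is the pullback by $\tau$ of the
kernel of the equivariant surjection $\Lie(U)\otimes D\to\Der_C(D)$. So
$\mathfrak h$ and $(\Lie(U)\otimes C)/\mathfrak h$ are free by
Lemma~\ref{lModule}.

On the small \'etale site of $X$, the sheaf $H'$ is filtered by its
intersections with the $G_i$. The subquotients are the coherent sheaves
obtained from the filtration of $\mathfrak h$ by the
$\mathfrak h\cap(\Lie(G_i)\otimes C)$. Since $X$ is affine, their first
cohomology vanishes, and the torsor is trivial. This gives
$X\times\A^{l-k}\cong U\times T\cong F_{l,r}\times Y$. If $U$ is
commutative, then $X$ itself is the trivial vector bundle
$(\Lie(U)\otimes C)/\mathfrak h$ over $T$.
\end{proof}

\section{Points of codimension at most one}\label{sCodim}

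In this section we obtain excellent quotients from information about
the local ring alone. The passage to a neighborhood is provided by the
following lemma.

\begin{lemma}\label{lSpread}
Let $x$ be a stable point whose local ring $A$ is a domain, and let
$\n$ be the maximal ideal of $B:=A^G$. Suppose that $A=P_{\n P}$ for a
polynomial ring $P=B[s^{\pm1}][a_1,\dots,a_k]\subseteq A$ over a Laurent
polynomial ring, with $\phi(P)\subseteq P[G]$. Suppose also that in
every fiber of $P$ over $B$, the nonzero semi-invariants are units. Then
$x$ has a stable neighborhood with an excellent quotient.
\end{lemma}

\begin{proof}
The ring $A$ is a localization of a finitely generated $K$-subalgebra.
Write its generators as fractions with numerators in $P$ and
denominators in $P\setminus\n P$. Let $B_0\subseteq B$ be generated over
$K$ by the coefficients that occur there and in the $\phi(a_i)$ and
$\phi(s_j^{\pm1})$. Let $B_1$ be its localization at $\n\cap B_0$. Every
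element of $A$ is a fraction $f/g$ with $f,g\in B_1[s^{\pm1},a]$, where
some coefficient of $g$ is a unit. If $f/g\in B$, comparing that
coefficient shows $f/g\in B_1$. So $B=B_1$.

Now $G$ acts on $\Spec(B_0[s^{\pm1},a])=F_{k,r}\times\Spec(B_0)$. By
(F1), the fibers over the points of $\Spec(B)$ have no proper nonempty
stable closed subsets. So the orbit map of the section $s=1$, $a=0$ is
surjective over $\Spec(B)$. By Chevalley's theorem it is surjective over
a neighborhood $Y$ of $\n\cap B_0$, and $F_{k,r}\times Y\to Y$ is
excellent. Lemma~\ref{lExtend} completes the proof.
\end{proof}

\begin{prop}\label{pArtin}
If $\OO_{X,x}$ is Artinian and {\rm(E1)} and {\rm(E2)} hold, then $x$
has a stable neighborhood with an excellent quotient.
\end{prop}

\begin{proof}
By Corollary~\ref{cField} and Lemma~\ref{lSpread}, there is a stable
neighborhood $V$ with an excellent quotient $V_\red\to Y_1$, where $Y_1$
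is affine and integral. The open subschemes of $V$ lying over affine
open subsets of $Y_1$ are affine, since their reductions are. By (E2)
and Lemma~\ref{lExtend}, generators of $\OO(Y_1)$ lift to invariants on
a smaller stable neighborhood. So (E4) holds. After shrinking $V$,
Proposition~\ref{pSmooth} gives a smooth quotient $V\to Y$ of affine
schemes. Its reduction is excellent by the uniqueness of geometric
quotients, and Lemma~\ref{lNil} applies.
\end{proof}

\begin{prop}\label{pDVR}
If $x$ is stable, $A=\OO_{X,x}$ is a discrete valuation ring and
{\rm(E1)--(E3)} hold, then $x$ has a stable neighborhood with an
excellent quotient.
\end{prop}

\begin{proof}
By (E1) there is an invariant uniformizer $\pi$. So $B:=A^G$ is a
discrete valuation ring with uniformizer $\pi$ and field of fractions
$L:=\Quot(A)^G$. By (E2), its residue field is $E:=\kappa(x)^G$. Apply
Corollary~\ref{cField} to the generic point of $\Spec(A)$. This exhibits
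$\Quot(A)$ as the field of fractions of a polynomial ring
$L[s^{\pm1}][b_1,\dots,b_k]$, with $(b_1,\dots,b_k)$ triangular and with
all semi-invariants in $L[s^{\pm1}]$. Multiplying the $s_j$ by powers of
$\pi$, we make them units of $A$. By (E3), all semi-invariants of
$\kappa(x)$ then lie in $C:=E[s^{\pm1}]$.

By a \emph{model} we mean a polynomial ring
$P=B[s^{\pm1}][a_1,\dots,a_k]\subseteq A$ such that
$\phi(P)\subseteq P[G]$, $P[\pi^{-1}]=L[s^{\pm1}][b_1,\dots,b_k]$, and
$(a_1,\dots,a_k)$ is triangular in $P/\pi P$. Taking
$a_i=\pi^{e_i}b_i$, with $e_1,e_2,\dots$ successively large enough,
shows that models exist.

Let $P$ be a model for which $\rho\colon P/\pi P\to\kappa(x)$ is not
injective. We construct a larger one. Let $j$ be minimal such that
$\rho(a_1),\dots,\rho(a_j)$ are algebraically dependent over $C$. By
Proposition~\ref{pEuclid}, applied in the image of $\rho$, elementary
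operations turn this sequence into a triangular, algebraically
independent sequence of length $j-1$ followed by a zero. Lift the
operations from $C$ to $B[s^{\pm1}]$ and perform them on
$(a_1,\dots,a_j)$. We get new coordinates $(a'_1,\dots,a'_{j-1},f)$ of
$B[s^{\pm1}][a_1,\dots,a_j]$, and $f$ generates the kernel of $\rho$ on
$C[a_1,\dots,a_j]$. This kernel is stable, so modulo $\pi$ the element
$\phi(f)$ is a unit multiple of $f$. By (F2) the unit is a character
$\chi$. Therefore
\begin{equation}\label{eqBlow}
f/\pi\in A\qquad\text{and}\qquad\phi(f/\pi)\in\chi\cdot f/\pi+P[G].
\end{equation}
So $P':=P[f/\pi]$ is a stable polynomial subring of $A$, with
coordinates
\[
(a'_1,\dots,a'_{j-1},a_{j+1},\dots,a_k,f/\pi).
\]
In $P'/\pi P'$, the first $k-1$ of them generate a copy of $P/(\pi,f)$.
There $(a'_1,\dots,a'_{j-1})$ is triangular, because $\rho$ embeds
$C[a_1,\dots,a_j]/(f)$ equivariantly into $\kappa(x)$. The conditions on
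$a_{j+1},\dots,a_k$ are inherited from $P/\pi P$, and the condition on
the last coordinate follows from~\eqref{eqBlow}. So $P'$ is a model.

The differentials of the $s_\nu$ and of the coordinates of a model form
a basis of $\Omega_{\Quot(A)/L}$. Their $A$-span depends only on the
model, and it grows strictly from $P$ to $P'$, since $df$ is replaced by
$df/\pi$. All these spans lie in the image of the finitely generated
$A$-module $\Omega_{A/B}$. So the process stops at a model $P$ with
$\rho$ injective.

Then $P_{\pi P}$ is a discrete valuation ring dominated by $A$, with the
same field of fractions, so it equals $A$. The semi-invariants of
$P/\pi P$ and $P[\pi^{-1}]$ lie in $E[s^{\pm1}]$ and $L[s^{\pm1}]$,
respectively. Hence Lemma~\ref{lSpread} applies.
\end{proof}

We can now assemble the main result.

\begin{theorem}\label{tMain}
Let $G$ be a group scheme in standard solvable form over a Noetherian
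ring $K$, acting on a separated $K$-scheme $X$ of finite type. Let
$x\in X$ be a stable point.
\begin{enumerate}
\item[(a)] The point $x$ has a stable neighborhood with a stably
excellent quotient if and only if it satisfies {\rm(E1)--(E4)}.
\item[(b)] Assume that $\OO_{X,x}$ is Artinian or a discrete valuation
ring. Then $x$ has a stable neighborhood with an excellent quotient if
and only if it satisfies {\rm(E1)--(E3)}.
\item[(c)] Assume that $\kappa(x)$ has characteristic~$0$. Then in
{\rm(a)} one can take for $N$ the dimension of the stabilizer of $x$ in
$U$. If $U$ is commutative, one can take $N=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma~\ref{lNec}. The rest of (a) and
part (c) follow from Proposition~\ref{pSmooth} and
Theorem~\ref{tStably}. The rest of (b) is Propositions~\ref{pArtin}
and~\ref{pDVR}.
\end{proof}

For factorial rings, the theorem describes the possible denominators.

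\begin{cor}\label{cUFD}
Let $X=\Spec(R)$ be a $G$-scheme with $R$ factorial.
\begin{enumerate}
\item[(a)] A stable prime ideal $\mathfrak p$ satisfies
{\rm(E1)--(E4)} if and only if there is a semi-invariant
$c\notin\mathfrak p$ such that $\Spec(R_c)\to\Spec((R_c)^G)$ is stably
excellent. In this case $(R_c)^G$ is a retract of $R_c$, and it is a
complete intersection if $K$ is a field and $R$ is a polynomial ring
over $K$.
\item[(b)] Consider all nonzero semi-invariants $c$ for which this
quotient is excellent. Their greatest common divisor is the product of
those prime semi-invariants $p$, taken up to units, for which $(p)$
violates one of {\rm(E1)--(E3)}.
\end{enumerate}
\end{cor}

\begin{proof}
The complement of a nonempty affine open subset of $X$ has pure
codimension one, so the subset is some $\Spec(R_c)$. If it is stable,
$c$ is a semi-invariant by (F2). The same then holds for all divisors of
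$c$, and $c$ can be taken squarefree. So the equivalence in (a) and part
(b) follow from Theorem~\ref{tMain}. Given an isomorphism
\[
R_c^{[N]}\cong(R_c)^G[x_1,\dots,x_{k+N},y_1^{\pm1},\dots,y_r^{\pm1}]
\]
over $(R_c)^G$, setting $x_i=0$ and $y_j=1$ yields a retraction. It also
presents $(R_c)^G$ as a quotient of $R_c^{[N]}$ by $k+N+r$ equations,
which lower the dimension by $k+N+r$. If $R$ is a polynomial ring, then
$R_c^{[N]}$ is a hypersurface ring, and the last claim follows.
\end{proof}

\begin{rem}
For a finitely generated $K$-algebra $R\ne0$, the existence statement
of~\cite{Kem} follows from the case of Theorem~\ref{tMain}(b) where
$\OO_{X,x}$ is a field. Indeed, if $R$ is reduced, that case gives a
nonempty stable open set with an excellent quotient, and (F1) gives a
nonzero semi-invariant vanishing on its complement. If $R$ is not
reduced, the statement is satisfied by any nonzero semi-invariant in the
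nilradical.
\end{rem}

\section{Limits of the criterion}\label{sLimits}

In this section $K$ is a field. We first illustrate how the local
conditions can fail.

\begin{ex}
\begin{enumerate}
\item[(1)] Let $\Gm$ act on $K[u,v]$ with weights $1$ and $2$. The
invariant field is $K(u^2/v)$, so (E1) fails at $(u)$.
\item[(2)] Let $\Ga$ act on $K[u,v]/(v^2)$ by $u\mapsto u+vz$, as
in~\cite[Section~1]{Kem}. The invariant $u$ of the residue field at the
generic point does not lift, so (E2) fails.
\item[(3)] Let $G$ consist of the pairs of upper triangular matrices in
$\mathrm{SL}_2$ with mutually inverse diagonals, acting on
$\mathrm{SL}_2$ by $g\mapsto b_1gb_2^{-1}$. The lower left entry is a
smooth quotient onto $\A^1$. Its fiber over $0$ is $F_{1,1}$, and the
other fibers are $F_{2,0}$. Over $0$, only (E3) fails.
\end{enumerate}
\end{ex}

Theorem~\ref{tMain}(b) does not extend to regular points of codimension
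two, since (E4) no longer follows from the other conditions. The open
subset of a quadric in the next example is known from
Winkelmann~\cite{Win}.

\begin{ex}
Let $X\subset\A^5$ be the smooth quadric $au+bv=w+w^2$. Let $G=\A^3$
with the product
\[
z'\cdot z=(z_1+z_1'+z_2'z_3-z_2z_3',\ z_2+z_2',\ z_3+z_3').
\]
With $\delta:=az_2+bz_3$, the group $G$ acts on $X$ by fixing $a$ and $b$
and by
\[
w\mapsto w+\delta,\quad u\mapsto u+z_2(1+2w+\delta)+bz_1,\quad
v\mapsto v+z_3(1+2w+\delta)-az_1.
\]
The morphism $q=(a,b)\colon X\to\A^2$ is smooth. Its fibers are orbits,
except that the fiber over the origin consists of the two orbits $w=0$
and $w=-1$. Let $x$ be the generic point of the first one, and call the
second one $\Pi$. Then $X\setminus\Pi\to\A^2$ is a smooth quotient, so
$x$ satisfies (E1)--(E3). But the stable neighborhoods of $x$ in
$X\setminus\Pi$ have the form $q^{-1}(W)\setminus\Pi$ with $0\in W$.
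None of them is affine, because $\Pi$ has codimension two.
\end{ex}

Finally, the factor $\A^N$ cannot be removed from
Theorem~\ref{tMain}(a), and part (b) fails at nonnormal points of
codimension one. The algebra below is of the kind used by
Hamann~\cite{Ham} as a counterexample to cancellation. We equip it with
a fiberwise transitive action.

\begin{ex}\label{exCusp}
Let $K$ have characteristic $p>0$. In $K[\tau,w]$ put
\[
B:=K[\tau^2,\tau^3],\qquad \xi:=w+\tau w^p,\qquad
R:=B[\xi]+\tau^2K[\tau,w].
\]
Modulo any power of $\tau$, the element $\xi$ is a coordinate of
$K[\tau,w]$ over $K[\tau]$, and $w\equiv\xi-\tau\xi^p$ modulo $\tau^2$.
So $K[\tau,w]=R+\tau R$, and $R$ is finitely generated by the
Artin--Tate lemma. With $\n:=(\tau^2,\tau^3)\subset B$ we have
$\n^jR=\tau^{2j}K[\tau,w]$ and $R/\n^jR=(B/\n^j)[\xi]$ for all $j\ge1$.
After inverting $\tau^2$, the ring $R$ becomes $K[\tau^{\pm1},w]$. So $R$
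is smooth over $B$, and all fibers are affine lines.

Let $\Ga^2$ act by $w\mapsto w+z_1-\tau z_1^p+\tau^2z_2$, fixing $\tau$.
Then $\xi\mapsto\xi+z_1$ modulo $\tau^2$, so $R$ is stable and the action
is transitive on every fiber. Hence $\Spec(R)\to\Spec(B)$ is a smooth
quotient of affine schemes, and the point $\n R$ satisfies (E1)--(E4).

Suppose that this point has a neighborhood with an excellent quotient.
Then $R\otimes_BB_\n=B_\n[y]$ for some $y$. This $y$ is also a
coordinate of $K[\tau]_{(\tau)}[w]$, so $y=\lambda w+\mu$ with
$\lambda,\mu\in K[\tau]_{(\tau)}$ and $\lambda$ a unit. Modulo $\tau^2$
we obtain $y\equiv\lambda\xi-\lambda\tau\xi^p+\mu$. This does not lie in
$R/\n R=K[\xi]$, a contradiction.
\end{ex}

\end{document}
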